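\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbp}{\mathbb P}
\newcommand{\mk}{\mathcal K}
\newcommand{\mi}{\mathcal I}
\newcommand{\mo}{\mathcal O}
\newcommand{\mr}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Cocycles of 2-periodic complexes and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

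\begin{abstract}
Let $A$ be a finite dimensional complex algebra of finite global
dimension. Xiao, Xu and Zhang attached a Lie algebra of constructible
functions, with an invariant form, to the homotopy category of
2-periodic complexes of projective $A$-modules. We give a short proof
of their theorem. The Jacobi identity comes from fibring one set of
triangular $3\times3$ matrices in two ways. Neither the octahedral axiom
nor an associative Hall algebra is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Gabriel's theorem \cite{Ga} matches the indecomposable representations
of a Dynkin quiver with the positive roots of a simple Lie algebra.
Ringel \cite{Rin} recovered the bracket of the positive part by counting
extensions over finite fields, and Riedtmann \cite{Rie} did the same over
$\bbc$ with Euler characteristics. To reach the whole Lie algebra, Peng
and Xiao \cite{PX1,PX2} passed to a 2-periodic triangulated category.
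There the shift supplies the negative roots and the Grothendieck group
supplies the Cartan subalgebra. Over $\mathbb F_q$ they obtained a Lie
algebra over $\bbz/(q-1)$. Their proof was simplified by Hubery
\cite{Hu}, and another was given by Xu \cite{Xu}.

\subsection{}
Xiao, Xu and Zhang \cite{XXZ} carried this construction over to $\bbc$.
Let $\mk_2(\mathcal P(A))$ be the homotopy category of 2-periodic
projective complexes over a finite dimensional algebra $A$ of finite
global dimension. Let $\fh$ be its complexified Grothendieck group, and
$\fn$ the space of constructible functions on its indecomposable objects.
Theorems C and D of \cite{XXZ} say that the Euler characteristics of
spaces of triangles make $\fh\oplus\fn$ a Lie algebra with an invariant
symmetric form.

The difficulty is the Jacobi identity, because the convolution defined by
triangles is not associative. We know of two proofs. The one in
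\cite{XXZ}, revised by Fang, Lan and Xiao in \cite[Section 7]{FLX},
matches two quotient stacks of pairs of triangles by the octahedral
axiom. It then determines the error terms by a case analysis of
stabilizers. The second, which \cite{FLX} offers as a much simpler proof,
builds a motivic form of Bridgeland's Hall algebra \cite{Br2} over
$\bbc(t)$. One twists, localizes and reduces this algebra, specializes a
subalgebra at $t=-1$, finds a Lie subalgebra of the limit, and compares
structure constants.

\subsection{}
The aim of this paper is to give a direct proof. A chain map
$a:X\to Y[1]$ defines a complex $C(a)$, an extension of $X$ by $Y$. Take
as the product of $X$ and $Y$ the integral of $C(a)$ over the projective
space of all such chain maps, \emph{without dividing by homotopies}.
Both triple products of $X,Y,Z$ are then integrals over differentials
\[
\begin{pmatrix}d_X&0&0\\ a&d_Y&0\\ c&b&d_Z\end{pmatrix}
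\]
modulo diagonal scalars. They differ by the locus $b=0$, which is
symmetric in $Y,Z$, and the locus $a=0$, which is symmetric in $X,Y$.
So the commutator satisfies the Jacobi identity with no error term
(Proposition \ref{jacobi}). Evaluated at an indecomposable object, the
double commutator is exactly the double bracket of \cite{XXZ}, Cartan
term included (Proposition \ref{double}).

As far as we know, these two propositions are a new route to the theorem.
Several ingredients are borrowed. Euler characteristics of projectivized
extension groups appear in the work of Caldero and Keller \cite{CK}, and
in the semiclassical limit of Joyce's motivic Hall algebra
\cite[Section 7]{Br1}. Our commutator is a cocycle version of the Poisson
bracket found there. That contractible complexes account for the Cartan
part is Bridgeland's idea \cite{Br2}, applied to the present Lie algebra
in \cite{FLX}. Writing the Jacobi sum as an alternating sum of
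associators is standard for Lie-admissible algebras \cite{GR}, and is
also done in \cite{Hu,Xu,XXZ}. The use of $\bbc^*$-actions to remove
decomposable objects goes back to \cite{Rie}.

\subsection{}
Section 2 fixes notation for complexes. Section 3 defines the functions
and the structure constants. Its results are known in substance, and we
prove them from three general facts on constructible sets. Section 4
states and proves the main theorems and their $\bbz$-form. As in
\cite{XXZ}, an indecomposable object may have class zero in the
Grothendieck group.

One sign in \cite[Section 5.2]{XXZ} has to be corrected: the form on
$\fh$ must be the \emph{negative} of the symmetric Euler form. The bracket
then has the same signs as in \cite{Hu}. Section 5 shows that with the
printed sign the Jacobi identity already fails in type $A_2$.

\subsection{}
There is recent work on the associative side. Over finite fields, Hall
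algebras of root categories are constructed in \cite{Zh} and in the
preprint \cite{HT}, of which we have seen only a part. Feng and Xu
\cite{FX} extend the motivic method of \cite{FLX} to quivers with loops.
We use none of these results, and we do not construct an enveloping
algebra.

\section{The homotopy category of 2-periodic complexes}

\subsection{Complexes and cocycles}
Throughout, $A$ is a finite dimensional $\bbc$-algebra of finite global
dimension. A \emph{complex} is a finite dimensional $\bbz/2$-graded
projective $A$-module $X=X^0\oplus X^1$ with an odd endomorphism $d_X$ of
square zero. The homotopy category $\mk=\mk_2(\mathcal P(A))$ of complexes
is triangulated by mapping cones \cite[Section 7]{PX1}. The shift $[1]$
exchanges $X^0$ and $X^1$ and negates $d_X$, so $[2]$ is the identity.
The symbols $\Hom$, $\End$, $\Aut$, $\cong$ and the word
``indecomposable'' always refer to $\mk$. An object is \emph{decomposable}
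if it is a direct sum of two nonzero objects. We put $\delta_{X,Y}=1$ if
$X\cong Y$, and $\delta_{X,Y}=0$ otherwise.

By Fitting's lemma, a complex is a direct sum of complexes whose algebras
of chain endomorphisms are local. A quotient of a local algebra is local
or zero. Hence, for indecomposable $X$, the algebra $\End X$ is local and
\[
\Aut X=\bbc^*\times U_X,\qquad\text{where } U_X=1+\rad\End X
\text{ is unipotent}.
\]

For complexes $X,Y$, the space of \emph{cocycles}
\[
D(X,Y)=\{a:X\to Y\text{ odd and $A$-linear}\mid d_Ya+ad_X=0\}
\]
is the space of chain maps $X\to Y[1]$. Let $B(X,Y)$ be the subspace of
null-homotopic ones, and put
\[
E(X,Y)=D(X,Y)/B(X,Y)=\Hom(X,Y[1]),\qquad e(X,Y)=\dim E(X,Y).
\]
A cocycle $a$ gives a complex and a distinguished triangle
\[
C(a)=\left(X\oplus Y,\begin{pmatrix}d_X&0\\ a&d_Y\end{pmatrix}\right),
\qquad Y\to C(a)\to X\xrightarrow{\ a\ }Y[1].
\]
Thus the isomorphism class of $C(a)$ depends only on the
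$\Aut X\times\Aut Y$-orbit of $a$ in $E(X,Y)$, and $C(a)\cong0$ if and
only if $a$ is invertible in $\mk$. For $t\in\bbc^*$, the map
$\mathrm{diag}(1,t)$ is an isomorphism of complexes $C(a)\to C(ta)$.

\subsection{The Grothendieck group}
Let $K_0$ be the Grothendieck group of finite dimensional projective
$A$-modules, and put $h_X=[X^0]-[X^1]\in K_0$. We have $h_{X[1]}=-h_X$ and
$h_{C(a)}=h_X+h_Y$, and $h_X=0$ for contractible $X$. So $h_X$ depends
only on the isomorphism class of $X$ and is additive on triangles.

This identifies $K_0$ with the Grothendieck group of $\mk$. To see this it
suffices to generate the latter by complexes with zero differential.
Given $X$, lift a projective cover of its homology to a chain map
$P\to X$ with $d_P=0$. The homology of the cone is a shifted syzygy of the
homology of $X$. After finitely many such steps we reach an acyclic
complex. Its cycles are syzygies of arbitrarily high order, hence
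projective, so it is contractible. This is our only use of finite global
dimension.

Since $\dim\Hom(X,Y)-e(X,Y)=\sum_{i,j}(-1)^{i+j}\dim\Hom_A(X^i,Y^j)$, the
formula
\begin{equation}\label{form}
(h_X\mid h_Y)=e(X,Y)+e(Y,X)-\dim\Hom(X,Y)-\dim\Hom(Y,X)
\end{equation}
defines a symmetric bilinear form on $K_0$.

\section{Constructible functions attached to the homotopy category}

\subsection{The Euler characteristic}
A constructible set is a finite union of locally closed subsets of a
complex variety. A map between such sets is constructible if its graph
is. A \emph{constructible function} $\varphi$ on $S$ takes finitely many
values, on constructible level sets. Its integral is
$\int_S\varphi=\sum_c c\,\chi(\varphi^{-1}(c))$, where $\chi$ is the Euler
characteristic with compact support. Recall that $\chi$ is additive and
$\chi(\bbc^n)=1$. In particular $\chi(\bbc^*)=0$, and
$\chi(\bbp V)=\dim V$ for the space $\bbp V$ of lines in a vector space
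$V$. We use three standard facts.

\begin{enumerate}
\item[(E1)] (Chevalley; see \cite[Section 3.2]{Mar}.) A condition built
from polynomial equations by logical connectives and quantifiers over
$\bbc$ defines a constructible set.
\item[(E2)] (\cite{Po}; see \cite[Section 3.2]{Mar}.) For a constructible
equivalence relation $R$ on a constructible set $S$, there is a
constructible map from $S$ onto a constructible set $S/R$ whose fibres
are the equivalence classes.
\item[(E3)] (\cite{Mac,Jo}.) If $\pi:S\to S'$ is a constructible map and
$\varphi$ is a constructible function on $S$, then
$s\mapsto\int_{\pi^{-1}(s)}\varphi$ is a constructible function on $S'$
with integral $\int_S\varphi$.
\end{enumerate}

Fact (E3) is often stated for morphisms; the general case follows by using
the two projections of the graph. It shows that constructible bijections
preserve $\chi$. By (E1), the set $S/R$ is unique up to such a bijection.
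So for an orbit space, $\chi(S/R)$ is the na\"ive Euler characteristic
used in \cite{XXZ}.

\begin{Lemma}\label{orbit}
Let an algebraic group $G$ act on a constructible set $S$ by a
constructible map $G\times S\to S$.
\begin{enumerate}
\item If $G$ is unipotent, then $\chi(S)=\chi(S/G)$.
\item If $G=\bbc^*$, then $\chi(S)=\chi(S^G)$, where $S^G$ is the set of
fixed points.
\end{enumerate}
\end{Lemma}

\begin{proof}
The stabilizer $H$ of a point $s$ is a constructible subgroup, hence
closed, and $\chi(G)=\chi(H)\chi(Gs)$ by (E3). In (1), both $G$ and $H$
are affine spaces, so $\chi(Gs)=1$. In (2), if $s$ is not fixed then $H$
is finite, so $\chi(Gs)=0$. Now apply (E3) to $S\to S/G$.
\end{proof}

\subsection{Functions on indecomposable objects}
Choose representatives of the finitely many graded projective modules of
dimension at most $n$. The differentials on them form a variety $\mr_n$.
The following are conditions as in (E1) on the matrices involved: a map is
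a chain map, is null-homotopic, or is invertible in $\mk$; the algebra
$\End X$ is local; a triangle is isomorphic to the mapping cone triangle
of its first map.

By (E2), the isomorphism classes of indecomposable objects represented in
$\mr_n$ form a constructible set $\mi_n$, and $\mi_n$ is a constructible
subset of $\mi_{n+1}$. Put $\mi=\bigcup_n\mi_n$. Let $\fn$ be the space of
functions $\mi\to\bbc$ which are constructible on some $\mi_n$ and vanish
outside it. Let $u_X\in\fn$ be the characteristic function of the class of
$X$. On each $\mi_n$, the shift is a constructible involution and
$X\mapsto h_X$ is a constructible function. We write $\int_X$,
$\int_{X,Y}$, \dots\ for integrals over $\mi$, $\mi^2$, \dots. All sets,
maps and actions below are defined by conditions of the kind just listed,
so they are constructible.

\subsection{Structure constants}
Let $W(X,Y;L)$ be the set of distinguished triangles
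\[
Y\xrightarrow{\ f\ }L\xrightarrow{\ g\ }X\xrightarrow{\ w\ }Y[1].
\]
The group $\Aut X\times\Aut Y\times\Aut L$ acts on it by isomorphisms of
triangles. Put
\begin{gather*}
V(X,Y;L)=W(X,Y;L)/(\Aut X\times\Aut Y),\\
F^L_{XY}=\chi(V(X,Y;L)),\qquad \gamma^L_{XY}=F^L_{XY}-F^L_{YX}.
\end{gather*}
Apply (E2) to the set of tuples $(X,Y,L,f,g,w)$ of complexes in $\mr_n$
and chain maps, and (E3) to the projection of the quotient to $\mr_n^3$.
This shows that $F^L_{XY}$ is a constructible function on $\mr_n^3$, hence
on $\mi_n^3$. For $X,Y\in\mr_n$ it vanishes unless $L$ is represented in
$\mr_{2n}$ and $h_L=h_X+h_Y$.

\begin{Remark}\label{same}
These are the data of \cite{XXZ}. There the isomorphism classes are
presented as orbits in a direct limit of varieties; see \cite{FLX} for a
refinement of that presentation. An indecomposable support-bounded
constructible set consists of the classes occurring in a constructible
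family of indecomposable complexes with fixed terms. The characteristic
functions of these sets span our $\fn$. The number $F^L_{\mo_1\mo_2}$ of
\cite{XXZ} is the Euler characteristic of the set of triangles with
$X\in\mo_1$ and $Y\in\mo_2$, up to isomorphisms which are the identity on
$L$. (Chain automorphisms of $X$ surject onto $\Aut X$, since units lift
along surjections of finite dimensional algebras.) By (E3), it equals
$\int_{(X,Y)\in\mo_1\times\mo_2}F^L_{XY}$.
\end{Remark}

We compare $F^L_{XY}$ with
\[
N^L_{XY}=\chi\{[a]\in\bbp E(X,Y)\mid C(a)\cong L\}.
\]
The projection $\bbp D(X,Y)\setminus\bbp B(X,Y)\to\bbp E(X,Y)$ has affine
spaces as fibres, and $C(a)\cong X\oplus Y$ for $a\in B(X,Y)$. Hence
\begin{equation}\label{lift}
\chi\{[a]\in\bbp D(X,Y)\mid C(a)\cong L\}=N^L_{XY}
\qquad\text{if }L\not\cong X\oplus Y.
\end{equation}
Moreover,
\begin{equation}\label{zero}
N^0_{XY}=\delta_{X,Y[1]}\qquad\text{if $X$ or $Y$ is indecomposable},
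\end{equation}
because the set defining $N^0_{XY}$ is a copy of $\Aut X/\bbc^*=U_X$ when
$X\cong Y[1]$, and is empty otherwise.

The next lemma has counterparts in \cite{PX2,Hu,XXZ,FLX}. The argument for
(3) is adapted from \cite[Section 2]{Hu}.

\begin{Lemma}\label{constants}
Let $X,Y,Z$ be indecomposable.
\begin{enumerate}
\item If $L$ is indecomposable, then $F^L_{XY}=N^L_{XY}$.
\item The numbers $F^{Z[1]}_{XY}$ and $\gamma^{Z[1]}_{XY}$ are unchanged
by cyclic permutations of $X,Y,Z$.
\item If $L$ is zero or decomposable, then $\gamma^L_{XY}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\overline W$ be the quotient of $W=W(X,Y;L)$ by all three
automorphism groups. A scalar acting simultaneously on $X,Y,L$ fixes every
triangle, so $\overline W=V(X,Y;L)/U_L$. On the other hand, the map $w$
determines a triangle up to $\Aut L$, so
\[
W/\Aut L=\{w\in E(X,Y)\mid C(w)\cong L\}.
\]
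This set does not contain $0$, and the scalars in $\Aut X$ and $\Aut Y$
act on it by rescaling. So $\overline W$ is also the quotient of its
projectivization by $U_X\times U_Y$. Lemma \ref{orbit}(1) gives
$F^L_{XY}=\chi(\overline W)=N^L_{XY}$.

(2) Rotating twice backwards is a bijection
$W(X,Y;Z[1])\to W(Y,Z;X[1])$. It respects isomorphisms of triangles, so it
identifies the two quotients $\overline W$.

(3) Clearly $F^0_{XY}=\delta_{X,Y[1]}$, which is symmetric in $X,Y$. Let
$L=L'\oplus L''$ with both summands nonzero, and let $t\in\bbc^*$ act on
$V(X,Y;L)$ through $\mathrm{diag}(1,t)\in\Aut L$. Write $f',f''$ for the
components of $f$. If the class of $(f,g,w)$ is fixed, there is
$\eta\in\Aut Y$ with $f'\eta=f'$ and $f''\eta=2f''$. One of $\eta-1$ and
$\eta-2$ is invertible in the local algebra $\End Y$. So $f'=0$ or
$f''=0$.

If $f'=0$, then $X\cong L'\oplus\Cone(f'')$. Hence $f''$ is invertible,
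$X\cong L'$ and $Y\cong L''$. Conversely, suppose $X\cong L'$ and
$Y\cong L''$. Since $f$ determines a triangle up to $\Aut X$, the
triangles with $f'=0$ and $f''$ invertible form one point of $V(X,Y;L)$,
and this point is fixed. The case $f''=0$ is the same. By Lemma
\ref{orbit}(2),
\[
F^L_{XY}=\delta_{X,L'}\delta_{Y,L''}+\delta_{X,L''}\delta_{Y,L'},
\]
which is symmetric in $X,Y$.
\end{proof}

\section{Realization of the Lie algebra}

\subsection{}
Put $\fh=K_0\otimes_\bbz\bbc$ and $\fg=\fh\oplus\fn$. We write $x_\fh$ and
$x_\fn$ for the components of $x\in\fg$. For $\varphi,\psi\in\fn$ and
$h,h'\in\fh$, define
\begin{gather*}
[\varphi,\psi]_\fn(L)=\int_{X,Y}\varphi(X)\psi(Y)\,\gamma^L_{XY},\qquad
[\varphi,\psi]_\fh=\int_X\varphi(X)\psi(X[1])\,h_X,\\
[h,\varphi]=-[\varphi,h]=\bigl(X\mapsto(h\mid h_X)\varphi(X)\bigr)\in\fn,
\qquad [h,h']=0.
\end{gather*}
The first integral makes sense for every object $L$. By Lemma
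\ref{constants}(3) it vanishes unless $L$ is indecomposable, so by Section
3.3 it defines an element of $\fn$. By Remark \ref{same}, these are the
formulas of \cite[Section 5.2]{XXZ}, read with the form \eqref{form}. The
following are Theorems C and D of that paper.

\begin{ThmA}
The bracket $[-,-]$ makes $\fg$ a complex Lie algebra.
\end{ThmA}

\begin{ThmB}
Extend the form \eqref{form} to $\fg$ by $(\fh\mid\fn)=(\fn\mid\fh)=0$ and
\[
(\varphi\mid\psi)=\int_X\varphi(X)\psi(X[1])\qquad(\varphi,\psi\in\fn).
\]
This form is symmetric, it satisfies $([x,y]\mid z)=(x\mid[y,z])$ for all
$x,y,z\in\fg$, and its restriction to $\fn$ is non-degenerate.
\end{ThmB}

\subsection{}
We first prove a Jacobi identity for cocycles. Fix a complex $M$. For
arbitrary complexes $X,Y,Z$, put
\begin{gather*}
p(X,Y)=\chi\{[a]\in\bbp D(X,Y)\mid C(a)\cong M\},\qquad
\omega(X,Y)=p(X,Y)-p(Y,X),\\
J(X,Y,Z)=\int_{[a]\in\bbp D(X,Y)}\omega(C(a),Z)
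-\int_{[a]\in\bbp D(Y,X)}\omega(C(a),Z).
\end{gather*}
Note that $p$ and $\omega$ are invariant under isomorphisms of complexes,
but not in general under homotopy equivalences.

\begin{Prop}\label{jacobi}
$J(X,Y,Z)+J(Y,Z,X)+J(Z,X,Y)=0$.
\end{Prop}

\begin{proof}
Expanding $\omega$, we find that the left side is the alternating sum,
over the six orderings of $X,Y,Z$, of
\[
\Lambda(X,Y,Z)=\int_{[a]\in\bbp D(X,Y)}p(C(a),Z)
-\int_{[b]\in\bbp D(Y,Z)}p(X,C(b)).
\]
Let $S$ be the set of triples of odd $A$-linear maps $a:X\to Y$,
$b:Y\to Z$, $c:X\to Z$ such that
\[
\partial=\begin{pmatrix}d_X&0&0\\ a&d_Y&0\\ c&b&d_Z\end{pmatrix}
\quad\text{satisfies}\quad
\partial^2=0\quad\text{and}\quad(X\oplus Y\oplus Z,\partial)\cong M.
\]
The torus $T=(\bbc^*)^2$ acts on $S$ by conjugation with
$\mathrm{diag}(1,s,st)$, that is, by
\[
(s,t)\cdot(a,b,c)=(sa,\,tb,\,stc).
\]

The equation $\partial^2=0$ says that $a\in D(X,Y)$ and
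$(c,b)\in D(C(a),Z)$. The stabilizer in $T$ of a nonzero $a$ rescales the
pair $(c,b)$. So the map
\[
\{(a,b,c)\in S\mid a\neq0,\ (b,c)\ne0\}/T\longrightarrow\bbp D(X,Y),
\qquad (a,b,c)\mapsto[a],
\]
has a fibre of Euler characteristic $p(C(a),Z)$ over $[a]$. By (E3), the
first integral in $\Lambda$ is the Euler characteristic of its source.

The same equation also says that $b\in D(Y,Z)$ and
$\binom ac\in D(X,C(b))$. The stabilizer of a nonzero $b$ rescales the
pair $(a,c)$. So the second integral is the Euler characteristic of
\[
\{(a,b,c)\in S\mid b\ne0,\ (a,c)\neq0\}/T.
\]

The part where $a\ne0$ and $b\neq0$ is common to both and cancels. What
remains is
\begin{align*}
\Lambda(X,Y,Z)={}&\chi\bigl(\{(a,0,c)\in S\mid a\ne0,\ c\neq0\}/T\bigr)\\
&-\chi\bigl(\{(0,b,c)\in S\mid b\ne0,\ c\neq0\}/T\bigr).
\end{align*}
In each term $T$ rescales the two remaining entries independently. The
first quotient is therefore the set of
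$([a],[c])\in\bbp D(X,Y)\times\bbp D(X,Z)$ for which the cocycle
$\binom ac\in D(X,Y\oplus Z)$ gives a complex isomorphic to $M$. This
description is symmetric in $Y,Z$. Likewise the second quotient is the set
of $([c],[b])\in\bbp D(X,Z)\times\bbp D(Y,Z)$ for which
$(c,b)\in D(X\oplus Y,Z)$ gives a complex isomorphic to $M$. This is
symmetric in $X,Y$. Hence both terms have alternating sum zero.
\end{proof}

\subsection{}
We now identify $J$ with the double bracket. In this subsection $X,Y,Z$
and $M$ are indecomposable. We need the value of $\omega(L,Z)$, first for
$L\not\cong0$ and then for contractible $L=C(a)$.

\begin{Lemma}\label{nonzero}
If $L$ is indecomposable, then $\omega(L,Z)=\gamma^M_{LZ}$. If $L$ is
decomposable, then $\omega(L,Z)=0$.
\end{Lemma}

\begin{proof}
In both cases $M\not\cong L\oplus Z$, so $\omega(L,Z)=N^M_{LZ}-N^M_{ZL}$
by \eqref{lift}. The first claim follows from Lemma \ref{constants}(1).

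Let $L\cong L'\oplus L''$ with both summands nonzero. Rescaling $L''$
gives an action of $\bbc^*$ on $\bbp E(L,Z)$. It preserves the isomorphism
class of $C(a)$, and its fixed set is $\bbp E(L',Z)\sqcup\bbp E(L'',Z)$.
For $a'\in E(L',Z)$, the complex attached to $(a',0)$ is
$C(a')\oplus L''$. This is isomorphic to $M$ exactly when $C(a')\cong0$
and $L''\cong M$. By Lemma \ref{orbit}(2) and \eqref{zero},
\[
N^M_{LZ}=\delta_{L',Z[1]}\,\delta_{L'',M}+\delta_{L'',Z[1]}\,\delta_{L',M}.
\]
The same argument on $\bbp E(Z,L)$ gives the same value for $N^M_{ZL}$.
\end{proof}

\begin{Lemma}\label{contractible}
If $a\in D(X,Y)$ and $C(a)\cong0$, then
\[
\omega(C(a),Z)=\delta_{Z,M}\bigl(e(X,Z)-e(Z,Y)+r\bigr),
\]
where $r=\dim B(X\oplus Y,Z)-\dim B(Z,X\oplus Y)$.
\end{Lemma}

\begin{proof}
Every cocycle between $C(a)$ and $Z$, in either direction, gives a complex
isomorphic to $Z$. Since $\chi(\bbp V)=\dim V$, we get
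\[
\omega(C(a),Z)=\delta_{Z,M}\bigl(\dim D(C(a),Z)-\dim D(Z,C(a))\bigr).
\]
An element of $D(C(a),Z)$ is a pair of odd maps $(c,b)$ with $b\in D(Y,Z)$
and $d_Zc+cd_X=-ba$. Given $b$, a solution $c$ exists if and only if $ba$
is null-homotopic. As $a$ is invertible in $\mk$, this means
$b\in B(Y,Z)$. The solutions then form a coset of $D(X,Z)$. Therefore
\[
\dim D(C(a),Z)=\dim B(Y,Z)+\dim D(X,Z)=\dim B(X\oplus Y,Z)+e(X,Z).
\]
Dually, an element of $D(Z,C(a))$ is a pair of odd maps $b\in D(Z,X)$ and
$c:Z\to Y$ with $d_Yc+cd_Z=-ab$, and
\[
\dim D(Z,C(a))=\dim B(Z,X)+\dim D(Z,Y)=\dim B(Z,X\oplus Y)+e(Z,Y).
\]
Subtracting gives the claim.
\end{proof}

\begin{Prop}\label{double}
$J(X,Y,Z)=[[u_X,u_Y],u_Z]_\fn(M)$.
\end{Prop}

\begin{proof}
Divide $\bbp D(X,Y)$ into three parts, on which $C(a)$ is decomposable,
indecomposable and zero respectively. On the first part $\omega(C(a),Z)=0$
by Lemma \ref{nonzero}. The second part maps to $\mi$ by $[a]\mapsto C(a)$.
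By \eqref{lift} and Lemma \ref{constants}(1), the fibre over $L$ has Euler
characteristic $F^L_{XY}$, and on it $\omega(C(a),Z)=\gamma^M_{LZ}$. The
third part has Euler characteristic $\delta_{X,Y[1]}$ by \eqref{lift} and
\eqref{zero}, and on it Lemma \ref{contractible} applies. Hence
\[
\int_{[a]\in\bbp D(X,Y)}\omega(C(a),Z)=\int_LF^L_{XY}\gamma^M_{LZ}
+\delta_{X,Y[1]}\delta_{Z,M}\bigl(e(X,Z)-e(Z,Y)+r\bigr).
\]
Exchange $X$ and $Y$ and subtract. The number $r$ is symmetric in $X,Y$,
so it cancels. When $X\cong Y[1]$, formula \eqref{form} reads
\[
(h_X\mid h_Z)=e(X,Z)+e(Z,X)-e(Y,Z)-e(Z,Y).
\]
We obtain
\[
J(X,Y,Z)=\int_L\gamma^L_{XY}\gamma^M_{LZ}
+\delta_{X,Y[1]}\,\delta_{Z,M}\,(h_X\mid h_Z).
\]
This is $[[u_X,u_Y],u_Z]_\fn(M)$, because
$[u_X,u_Y]_\fn(L)=\gamma^L_{XY}$ and $[u_X,u_Y]_\fh=\delta_{X,Y[1]}h_X$.
\end{proof}

\subsection{}
We can now prove the two theorems.

\begin{proof}[Proof of Theorem A]
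The bracket is skew-symmetric; for $[\varphi,\psi]_\fh$, substitute $X[1]$
for $X$ in the integral.

Grade $\fg$ by $K_0$, placing $\fh$ in degree $0$ and the functions
supported on $\{X\mid h_X=\alpha\}$ in degree $\alpha$. The bracket
respects this grading. For $h\in\fh$, the map $\ad h$ is multiplication by
$(h\mid\alpha)$ in degree $\alpha$, so it is a derivation. This is the
Jacobi identity when one argument lies in $\fh$.

For $\varphi,\psi,\theta\in\fn$, the definitions and (E3) give
\[
[[\varphi,\psi],\theta]=\int_{X,Y,Z}\varphi(X)\psi(Y)\theta(Z)\,
[[u_X,u_Y],u_Z],
\]
meaning that this holds for the $\fh$-components and for the values of the
$\fn$-components at each $M\in\mi$. So it suffices to show that
\[
[[u_X,u_Y],u_Z]+[[u_Y,u_Z],u_X]+[[u_Z,u_X],u_Y]=0
\]
for indecomposable $X,Y,Z$. The $\fn$-component vanishes at every $M$ by
Propositions \ref{jacobi} and \ref{double}. By definition,
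$[[u_X,u_Y],u_Z]_\fh=-\gamma^{Z[1]}_{XY}h_Z$. So by Lemma
\ref{constants}(2), the $\fh$-component of the sum is
\[
-\gamma^{Z[1]}_{XY}\,(h_X+h_Y+h_Z).
\]
This is zero, since $\gamma^{Z[1]}_{XY}\neq0$ forces
$h_X+h_Y=h_{Z[1]}=-h_Z$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Symmetry follows by substituting $X[1]$ for $X$. Non-degeneracy on $\fn$
follows from $(\varphi\mid u_{X[1]})=\varphi(X)$. Invariance now means that
$([x,y]\mid z)$ is unchanged by cyclic permutations of $x,y,z$, and we may
take each argument in $\fh$ or in $\fn$. If at least two lie in $\fh$, the
expression is zero. If exactly one does, we have
\[
([h,\varphi]\mid\psi)=([\varphi,\psi]\mid h)=([\psi,h]\mid\varphi)
=\int_X(h\mid h_X)\,\varphi(X)\psi(X[1]).
\]
If none does, we have
\[
([\varphi,\psi]\mid\theta)=\int_{X,Y,Z}\varphi(X)\psi(Y)\theta(Z)\,
\gamma^{Z[1]}_{XY},
\]
and Lemma \ref{constants}(2) applies.
\end{proof}

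\subsection{}
Let $\fn_\bbz\subset\fn$ consist of the integer-valued functions. The group
$K_0$ is free, so $\fg_\bbz=K_0\oplus\fn_\bbz$ is a subgroup of $\fg$.
Integrals of integer-valued functions are integers, and $u_X\in\fn_\bbz$.
Thus we also recover the integral statement of \cite[Section 5.5]{XXZ}.

\begin{theorem}
The group $\fg_\bbz$ is a Lie subring of $\fg$. The form $(-\mid-)$ is
integer-valued, symmetric and invariant on $\fg_\bbz$, and non-degenerate
on $\fn_\bbz$.
\end{theorem}

\section{The quiver of type $A_2$}

We check that the sign in \eqref{form} is forced. Let $A$ be the path
algebra of type $A_2$, with its non-split sequence
$0\to S_2\to P\to S_1\to0$. The indecomposable objects of $\mk$ are the
projective resolutions of $S_1,S_2,P$ and their shifts \cite{PX1}. Take
$X=S_1$, $Y=S_1[1]$ and $Z=S_2$. No indecomposable object has class $0$ or
$h_Y+h_Z$, so
\[
[u_X,u_Y]=h_X,\qquad [u_Y,u_Z]=0.
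\]
The spaces $E(X,Z)$ and $E(P,Y)=\Hom(P,S_1)$ have dimension one, and their
nonzero elements $a$ have $C(a)\cong P$ and $C(a)\cong Z$ respectively.
Also $E(Z,X)=E(Y,P)=0$. By Lemma \ref{constants}(1),
\[
[u_Z,u_X]=-u_P,\qquad [u_P,u_Y]=u_Z.
\]
The Jacobi sum of $u_X,u_Y,u_Z$ is therefore
$\bigl((h_X\mid h_Z)-1\bigr)u_Z$, whatever form is put on $\fh$. Formula
\eqref{form} gives $(h_X\mid h_Z)=1$, as required, while the symmetric
Euler form gives $-1$.

\end{document}
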